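\documentclass[11pt, twoside, letterpaper]{amsart}
\usepackage{amsmath, amssymb, enumerate, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Lc}{\mathcal L}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ud}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Regularity and Resonances of Perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the smoothness of the law of a perpetuity in a Markovian environment, in discrete or continuous time. The discount factor is required to have a density and some moments; the payments may depend on it in any measurable way. Within the range allowed by the moments, we prove that the decay exponent of the characteristic function is the real part of one of a discrete set of resonances. These arise from events on which the reserve financing the payments remains on a prescribed graph. If all moments exist and there is no resonance, the density is infinitely differentiable. The first resonance solves an equation of Kesten--Goldie type, and it is the exact exponent when it is below one or is located at an endpoint of the support. For perpetuities driven by an elliptic diffusion, with a Borel cash flow rate, time reversal identifies the resonances as Dirichlet eigenvalues. L\'evy-driven and multivariate perpetuities are also treated.
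\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}

A \emph{perpetuity} is the present value of a never-ending stream of payments. Its three standard forms are
\begin{equation}\label{eq:three}
X_0=\sum_{n\ge1}A_1\cdots A_{n-1}B_n,\qquad X_0=\int_0^\infty D_{t-}\,\ud F_t,\qquad X_0=\int_0^\infty D_tf(Z_t)\,\ud t .
\end{equation}
In the first, the pairs $(A_n,B_n)$ are independent and identically distributed (iid). In the second, $(\log D,F)$ is a L\'evy process. The third is the model of Kardaras and Robertson \cite{KR}, where an ergodic diffusion $Z$ drives both the cash flow rate and the discount factor $D$. The question addressed here is how smooth the law of $X_0$ is.

In \cite{KR}, a density is obtained when $f$ is regular and $D$ carries a non-degenerate noise independent of $Z$. The smoothing is attributed there to this noise and to the infinite horizon. Without these hypotheses, the law is obtained by time reversal as a weak limit, which gives no information on its regularity. We shall see that the infinite horizon alone produces a $C^\infty$ density, even for Borel $f$, unless one specific mechanism interferes.

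To describe the mechanism, let $C_t$ be the present value of the payments made up to time $t$. An initial capital $y$ that finances these payments leaves the \emph{reserve} $Y^y_t=(y-C_t)/D_t$. If $X_t$ is the value at time $t$ of the remaining payments, then
\begin{equation}\label{eq:reserve}
X_0-y=D_t\,(X_t-Y_t^y).
\end{equation}
Suppose that the reserve can stay on the graph of a function of $Z$ for a long time, at an exponential cost in probability. On that event $X_0$ is within about $D_t$ of $y$, and one expects a power singularity at $y$. We call $\rho\in\mathbb C$ a \emph{resonance} if $D^{-\rho}g(Z,Y^y)$ is a martingale for some non-zero $g$ carried by countably many graphs. In the iid case, if all such events are caused by a single point $y_*$, resonances solve
\begin{equation}\label{eq:local-kesten}
\E\big[A^{-\rho};\ Ay_*+B=y_*\big]=1 .
\end{equation}
This is a local counterpart of the equation $\E[A^\alpha]=1$ that governs the tail of $X_0$ \cite{Kesten,Goldie}.

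The main result, Theorem \ref{thm:main}, says that nothing else limits smoothness. As long as $D$ has a density and enough moments, the decay exponent of the characteristic function of $X_0$ is the real part of a resonance. Apart from the Markov structure and the convergence of $C_t$, nothing is asked of the payments. Theorem \ref{thm:sharp} gives conditions under which the exponent equals the first resonance. Up to a borderline case, it decides whether the conditional densities are bounded. When all moments of the discount factor are finite, the results specialize as follows.
\begin{itemize}
\item In the model of \cite{KR} with short rate $a$, and with $Z$ having a compact semigroup, the density is $C^\infty$ for every Borel $f$ such that the level sets of $f/a$ are null. Otherwise, a finite exponent is the real part of a Dirichlet eigenvalue of a level set (Theorem \ref{thm:diff}).
\item In the L\'evy case, the density is $C^\infty$ unless a certain linear combination of the driving processes is compound Poisson (Theorem \ref{thm:levy}).
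\item In the iid case, in any dimension, the density is $C^\infty$ unless there is a cycle of points $x_j$ with $\prob[Ax_j+B=x_{j+1}]>0$ (Theorem \ref{thm:matrix}).
\end{itemize}

\subsection*{Existing literature and connections}

In the iid case the law of $X_0$ is of pure type \cite{Grin}; see \cite{BDM} for an account. Deciding the type in general contains the problem of Bernoulli convolutions, so some hypothesis on the discount factor is unavoidable. For L\'evy processes, \cite{BLM} characterizes atoms and gives sufficient conditions for absolute continuity, and \cite{LS} contains singular examples.

Precise smoothness results are known for particular structures. If $D_t=e^{-at}$ and $F$ is a L\'evy process, the law is self-decomposable and its order of differentiability is classical \cite{Wolfe}. If $F_t=t$, Patie and Savov \cite{PS} prove through Bernstein-gamma functions that the density is $C^\infty$ on $(0,\infty)$ unless $-\log D$ is compound Poisson with positive drift. The case where $F$ is an independent Brownian motion with drift is studied in \cite{KPS}. For one-dimensional flows switched by a finite Markov chain, Bakhtin, Hurth and Mattingly \cite{BHM} compute the singularities of the invariant density by ordinary differential equations. The two cases of Theorem \ref{thm:sharp} already appear in their work. These four papers are the closest antecedents of ours. They each cover situations that we do not, since they need no exponential moments or allow non-linear flows. On the other hand, they rely on equations that are not available for arbitrary payments or a general factor. The smoothness theorem of \cite{Leckey} for stochastic fixed point equations requires branching, and does not apply to perpetuities.

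The new ingredient here is an inverse theorem (Proposition \ref{prop:inverse}). It states that one step of the recursion damps high frequencies unless the random line $x\mapsto Ax+B$ passes through a prescribed point with positive probability. Several ideas in the proofs are borrowed. Reducing an oscillatory integral to a measurable functional equation by Cauchy--Schwarz is familiar from the theory of trilinear oscillatory forms; see \cite{Christ}. The configuration that solves our equation is the hexagon of web geometry \cite{BB}. The passage from Mellin symbols to exponents follows the pattern of conical singularities \cite{Kon}, with weights as in \cite{Agmon}. The reserve process is taken from \cite{KR}.

\subsection*{Structure}

Section \ref{sec:setup} sets out the model and defines resonances. The theorems are stated in Section \ref{sec:main} and illustrated in Section \ref{sec:ex}, and Section \ref{sec:concl} lists what remains open. The proofs follow: the inverse theorem in Section \ref{sec:inverse}, the general theorems in Section \ref{sec:proof-main}, the diffusion case in Section \ref{sec:proof-diff}, and the L\'evy and multivariate cases in Section \ref{sec:proof-rest}. Two elementary lemmas are deferred to the appendix.

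\section{Problem Setup}\label{sec:setup}

\subsection{The model}

The time set $\T$ is $\{0,1,2,\dots\}$ or $\R_+$. Let $E$ be a Polish space, and let $(Z,D,C)$ be a right-continuous process in $E\times(0,\infty)\times\R$ with $D_0=1$ and $C_0=0$. Write $\prob^z$ for its conditional law given $Z_0=z$. In discrete time put $\tau=1$. In continuous time let $\tau$ be an independent exponential time, whose rate $\lambda$ plays no role in the following conditions.

\begin{enumerate}
\item[(A1)] $Z$ is stationary and ergodic, with marginal law $p$. Given the history up to time $t$, the process $\big(Z_{t+\cdot},\,D_{t+\cdot}/D_t,\,(C_{t+\cdot}-C_t)/D_t\big)$ has law $\prob^{Z_t}$.
\item[(A2)] Almost surely, $D_t\to0$ and $C_t$ has a finite limit $X_0$. This limit is not almost surely a Borel function of $Z_0$.
\item[(A3)] The law of $(Z_0,Z_\tau,D_\tau)$ is absolutely continuous with respect to $p\otimes p\otimes\mathrm{Leb}$.
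\item[(A4)] There is an open interval $I\ni0$ such that, for each $s\in I$, the operators
\[
T_{s,t}h(z):=\E^z\big[D_t^{-s}h(Z_t)\big]
\]
are compact on $L^2(p)$ for $t>0$, and uniformly bounded for $t\le1$. We set $\bar s:=\sup I$.
\end{enumerate}

\begin{ass}\label{ass}
Conditions (A1), (A2), (A3) and (A4) are in force.
\end{ass}

\begin{rem}\label{rem:A4}
If $E$ is a point, (A4) just says that $\E[D_1^{-s}]<\infty$ on $I$. In general, suppose that the operators $T_{0,t}$ are compact and have kernels, and that $\sup_{z,\,t\le t_0}\E^z[D_t^{-s}]<\infty$ for all $s$ and $t_0$. Then (A4) holds with $I=\R$. Indeed, the part of $T_{s,t}$ coming from $\{D_t^{-s}\le L\}$ is compact by Lemma \ref{lem:dom}. By Cauchy--Schwarz, the rest has squared norm at most $\sup_z\E^z[D_t^{-2s};D_t^{-s}>L]$, which tends to zero.
\end{rem}

\subsection{The decay exponent and the resonances}

Let $u(z,\xi):=\E^z[e^{i\xi X_0}]$, and define the \emph{decay exponent}
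\begin{equation}\label{eq:beta}
\beta:=\sup\Big\{s\ge0\ \Big|\ \sup_{\xi>0}\xi^s|u(\cdot,\xi)|\in L^2(p)\Big\}.
\end{equation}
If $\beta>n+1$, then the law of $X_0$, as well as its conditional law given $Z_0=z$ for $p$-a.e.\ $z$, has a density with $n$ bounded continuous derivatives.

Let $\Hb$ be the Hilbert space of Borel functions $g:E\times\R\to\mathbb C$ that vanish outside a countable union of graphs of Borel functions $E\to\R$, and satisfy
\[
\|g\|^2:=\int_E\sum_{y\in\R}|g(z,y)|^2\,p(\ud z)<\infty .
\]
If $E$ is a point, $\Hb=\ell^2(\R)$. With $Y^y_t:=(y-C_t)/D_t$ and $\re\rho\in I$, put
\[
M_{\rho,t}\,g(z,y):=\E^z\big[D_t^{-\rho}g(Z_t,Y_t^y)\big].
\]
We shall repeatedly use the fact that the atoms of a probability kernel are covered by countably many Borel functions, namely its rational quantiles. Applied to the law of $C_t+D_t\psi(Z_t)$ for Borel $\psi$, it shows that $M_{\rho,t}g$ is again carried by countably many graphs. Since $y\mapsto Y^y_t$ is a bijection, Minkowski's inequality gives $\|M_{\rho,t}\|\le\|T_{\re\rho,t}\|$. By (A1), $(M_{\rho,t})_{t\in\T}$ is a semigroup on $\Hb$.

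\begin{defn}
A number $\rho$ with $\re\rho\in I$ is a \emph{resonance} if there is a non-zero $g\in\Hb$, called a \emph{resonant state}, with $M_{\rho,t}g=g$ for all $t\in\T$. We denote by $s_*$ the infimum of the non-negative real parts of resonances, with $s_*:=\bar s$ if there are none.
\end{defn}

\section{Main Results}\label{sec:main}

\subsection{The decay exponent via resonances}

\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, the following hold.
\begin{enumerate}[i)]
\item Only finitely many resonances have real part in a given compact subset of $I$.
\item $s_*>0$. If $s_*<\bar s$, then $s_*$ is itself a resonance, with a non-negative resonant state.
\item Either $\beta\ge\bar s$, or $\beta$ is the real part of a resonance. In particular, $\beta\ge s_*$.
\end{enumerate}
\end{thm}

Thus the characteristic function always decays like a power. If $\bar s=\infty$ and there is no resonance, the densities are infinitely differentiable. The next result gives matching upper bounds.

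\begin{thm}\label{thm:sharp}
Under Assumption \ref{ass}, the following hold.
\begin{enumerate}[i)]
\item If $s_*<\min(1,\bar s)$, then $\beta=s_*$, and for a set of $z$ of positive measure the law of $X_0$ under $\prob^z$ has no bounded density.
\item Let $s\in I$ be non-negative, and let $g\in\Hb$ be non-zero with $0\le g\le M_{s,t}g$ for all $t$. Suppose that, whenever $g(z,y)>0$, either $\prob^z[X_0\ge y]=1$ or $\prob^z[X_0\le y]=1$. Then $\beta\le s$.
\end{enumerate}
\end{thm}

\begin{rem}
If $\bar s>1$, the conditional densities are therefore bounded when $s_*>1$, and fail to be so when $s_*<1$. In the iid case with $A>0$, the operator $M_{\rho,1}$ is the matrix with entries $\E[A^{-\rho};Ax+B=y]$. When a single point lies on a cycle, this leads to \eqref{eq:local-kesten}.
\end{rem}

\subsection{Perpetuities driven by diffusions}

Consider now the model of \cite{KR}. On an open connected set $E\subseteq\R^d$, let
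\begin{gather*}
\ud Z_t=m(Z_t)\,\ud t+\sigma(Z_t)\,\ud W_t,\qquad C_t=\int_0^tD_vf(Z_v)\,\ud v,\\
\ud D_t=-D_t\big(a(Z_t)\,\ud t+\theta^\top\sigma(Z_t)\,\ud W_t+\eta(Z_t)^\top\ud W^\perp_t\big),
\end{gather*}
where $W$ and $W^\perp$ are independent Brownian motions. The coefficients $m,\sigma,a,\theta,\eta$ are smooth, and the square matrix $\sigma$ is invertible. The diffusion $Z$ is positive recurrent and starts from its invariant law $p$. The cash flow rate is any Borel function $f\in L^1(p)$. Conditions for the convergence required in (A2) are given in \cite[Lemma 1.3]{KR}. With $c:=\sigma\sigma^\top$, the Stratonovich form of the discount factor is
\[
-\log D_t=\int_0^t\tilde a(Z_v)\,\ud v+S_t,\qquad S_t:=\int_0^t\theta(Z_v)^\top\circ\ud Z_v+\int_0^t\eta(Z_v)^\top\ud W^\perp_v,
\]
where $\tilde a:=a+\frac12(\theta^\top c\,\theta+|\eta|^2)-\theta^\top m-\frac12\operatorname{tr}(c\nabla\theta)$. Assuming that $\tilde a\ne0$ a.e., set
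\[
\varphi:=f/\tilde a,\qquad \zeta:=\inf\Big\{t\ \Big|\ \int_0^t\ind\big\{\varphi(Z_v)\ne\varphi(Z_0)e^{S_v}\big\}\,\ud v>0\Big\}.
\]
Call $\rho$, with $\re\rho\in I$, a \emph{Dirichlet eigenvalue} if some non-zero $h\in L^2(p)$ satisfies
\begin{equation}\label{eq:dirichlet}
h(z)=\E^z\big[D_t^{-\rho}h(Z_t);\ t\le\zeta\big],\qquad t\ge0 .
\end{equation}

\begin{thm}\label{thm:diff}
In the above model, let (A2) and (A4) hold, and let $\tilde a\neq0$ almost everywhere. Then Assumption \ref{ass} holds, and every resonance is a Dirichlet eigenvalue. Moreover, $s_*$ is the least non-negative real part of a Dirichlet eigenvalue, or $\bar s$ if there is none. In particular, $\beta\ge\bar s$ if $\zeta=0$ almost surely.
\end{thm}

\begin{rem}\label{rem:level}
Let $\theta=\eta=0$. Then $\zeta$ is the time at which $Z$ starts to spend time outside its initial level set of $f/a$. Equation \eqref{eq:dirichlet} is the probabilistic form of $L^Zh+\rho ah=0$ on level sets, with zero boundary values, where $L^Z$ is the generator of $Z$. If all level sets are null, then $\zeta=0$. If $a>0$, then $X_0$ lies between the essential infimum and the essential supremum of $f/a$. Theorem \ref{thm:sharp} then gives $\beta=s_*$ whenever the eigenvalue $s_*$ comes from one of these two extreme levels.

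For arbitrary $\theta$, suppose instead that $|\eta|>0$. Given $Z$, each $S_v$ is a non-degenerate Gaussian variable, so $\zeta=0$ on $\{f(Z_0)\neq0\}$. Only the set where no payment is made can then produce a resonance.
\end{rem}

\subsection{L\'evy-driven and multivariate perpetuities}

Let $(R,F)$ be a bivariate L\'evy process, $D=e^{-R}$ and $C=\int_0^\cdot D_{t-}\ud F_t$. Define the L\'evy process $U$ by $\ud D_t=-D_{t-}\ud U_t$. Here $E$ is a point, and (A3) says that $R$ has an absolutely continuous resolvent.

\begin{thm}\label{thm:levy}
In this setting, let Assumption \ref{ass} hold. There is at most one $y_*\in\R$ for which $F-y_*U$ is compound Poisson. If there is none, then $\beta\ge\bar s$. If there is one, let $\zeta$ be the first jump time of $F-y_*U$. Then every resonance satisfies
\begin{equation}\label{eq:levy}
\E\big[D_t^{-\rho};\ t<\zeta\big]=1,\qquad t\ge0,
\end{equation}
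and $s_*$ is the positive root of \eqref{eq:levy} in $I$, or $\bar s$ if there is no such root.
\end{thm}

For $F_t=t$, the exceptional case is that of a compound Poisson process $R$ with drift, in agreement with \cite{PS}.

\begin{thm}\label{thm:matrix}
Let $(A_n,B_n)$ be iid in $GL_d(\R)\times\R^d$, $d\ge1$, and suppose that the series in \eqref{eq:three} converges almost surely. Assume that $A_1$ has a Lebesgue density, and that $\|A_1\|$ and $\|A_1^{-1}\|$ have moments of all orders. Write $x\to y$ if $\prob[A_1x+B_1=y]>0$. If there is no cycle $x_1\to\dots\to x_n\to x_1$ with $n\ge1$, then $X_0$ has a $C^\infty$ density with bounded derivatives.
\end{thm}

\section{Examples}\label{sec:ex}

\begin{exa}
As in \cite[Section 3]{KR}, take $\ud Z_t=-\gamma Z_t\,\ud t+\ud W_t$ and $D_t=e^{-at}$, with $\gamma,a>0$. Then $I=\R$. We consider three cash flow rates.

First let $f(z)=\max(z,0)$. The only level set of positive measure is $(-\infty,0]$, where the principal Dirichlet eigenvalue of $-L^Z$ is $\gamma$, with eigenfunction $|z|$. By Remark \ref{rem:level}, $\beta=\gamma/a$ exactly.

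Next let $f=\ind_G$, where $G$ and its complement both meet every interval in positive measure. The local time of $Z$ is immediately positive near $Z_0$, so $\zeta=0$. The density of $X_0$ is $C^\infty$, although $f$ is nowhere continuous.

Finally let $f(z)=\exp(-|z|^{-3})$. The level sets are null, so the density of $X_0$ is again $C^\infty$. This is due entirely to the infinite horizon. Indeed, for fixed $T$ and small $\delta$, the process $|Z|$ stays below $\delta$ on $[0,T]$ with probability at least $\exp(-K\delta^{-2})$, and on this event $C_T\le T\exp(-\delta^{-3})$. Hence the distribution function of the annuity $C_T$ is not even H\"older continuous.
\end{exa}

\begin{exa}\label{exa:skip}
The first resonance need not be attained. Let $n_v$ be the centered normal density with variance $v$, and let $\tilde A$ be uniform on $[1/2,3/4]$. With probability $1/3$, put $(A,B)=(\tilde A,0)$. Otherwise take $A$ uniform on $[1/8,1/4]$, and given $A=\alpha$ let $B$ have density
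\[
\tfrac32\,n_{1-\alpha^2}-\tfrac12\,\E\big[n_{\tilde A^2-\alpha^2}\big].
\]
This function is non-negative, because $n_v\le\sqrt{w/v}\,n_w$ for $v\le w$, and $\tilde A^2-\alpha^2\ge3/16$. A direct computation shows that $X_0$ is standard normal. Thus $\beta=\infty$, whereas $s_*$ is the finite root of $\E[\tilde A^{-s}]=3$.
\end{exa}

\begin{exa}
The Cantor distribution is a perpetuity with $A=1/3$ and $\beta=0$, so (A3) cannot be dropped. The Dickman distribution, shifted by one, arises from $A$ uniform on $(0,1)$ and $B=1$. It has no resonance and $\beta=\bar s=1$, so the alternative $\beta\ge\bar s$ cannot be improved.
\end{exa}

\section{Conclusion}\label{sec:concl}

For a discount factor with a density, the smoothness of a perpetuity is governed by a discrete spectrum, up to the limit set by the moments. Some questions remain. When $s_*\ge1$ and the resonant state sits in the interior of the support, we do not determine which resonance is attained; Example \ref{exa:skip} shows that this depends on cancellations. When $\beta\le1/2$, we obtain power decay but make no claim about a density. Finally, (A4) is stronger than the positive recurrence assumed in \cite{KR}. Without compactness, long excursions of $Z$ should produce further singularities, which are not described here.

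\section{An Inverse Theorem for One Step}\label{sec:inverse}

In this section and in Subsection \ref{sub:fredholm}, $p$ is any probability measure on $E$. A \emph{step} is a finite measure on $E\times E\times(0,\infty)\times\R$ of the form
\[
\nu(\ud z,\ud z',\ud A,\ud B)=p(\ud z)\,\nu_z(\ud z',\ud A,\ud B),\qquad
\nu_z=k(z,z',A)\,p(\ud z')\,\frac{\ud A}{A}\,\kappa(z,z',A;\ud B),
\]
where $\kappa$ is a probability kernel. The restriction of a step to a Borel set is a step. To a step we attach the operators
\[
T_sh(z):=\int A^{-s}h(z')\,\ud\nu_z,\qquad Qv(z,\xi):=\int e^{i\xi B}v(z',\xi A)\,\ud\nu_z .
\]
Let $\Lc_s$ be the space $L^2\big(p(\ud z)\otimes\xi^{2s}\ud\xi/\xi\big)$ on $E\times(0,\infty)$, with norm $\|\cdot\|_s$. Minkowski's inequality in the variable $\xi$ gives
\begin{equation}\label{eq:QT}
\|Q\|_{\Lc_s\to\Lc_s}\le\|T_s\|_{L^2(p)\to L^2(p)} .
\end{equation}
A set of the form $\{B+A\psi(z')=\phi(z)\}$, with $\phi$ and $\psi$ Borel, is called \emph{pinned}. A step is \emph{free} if it gives no mass to any pinned set.

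\begin{prop}\label{prop:inverse}
If $\nu$ is free and $T_s$ is compact, then $\|Q\ind_{\{\xi>N\}}\|_{\Lc_s\to\Lc_s}\to0$ as $N\to\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to one frequency window.} By \eqref{eq:QT} and Lemma \ref{lem:dom}, we may assume that $k\le L$, and that $k=0$ for $|\log A|>L$. The values of $Qv$ for $\xi\in[N,eN]$ then depend only on the values of $v$ for $\xi\in[e^{-L}N,e^{L+1}N]$. On these windows the weight $\xi^s$ is comparable to $N^s$, and for $N=e^j$, $j\in\mathbb Z$, they have bounded overlap. It therefore suffices to show that the corresponding block of $Q$, in unweighted norms, tends to zero as $N\to\infty$.

Rescale by $N$, and write $w=(z,t)\in E\times[1,e]$ and $w'=(z',t')\in E\times[e^{-L},e^{L+1}]$. With respect to the finite measures $p\otimes\ud t/t$, the block has kernel
\[
q_N(w,w')=k(z,z',t'/t)\int e^{iNtB}\,\kappa(z,z',t'/t;\ud B).
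\]
The fourth power of its norm is at most the trace of $(q_Nq_N^*)^2$. This trace equals
\[
\int e^{iN\Delta}\,\ud\Lambda,\qquad \Delta:=t_1(B_{11}-B_{12})-t_2(B_{21}-B_{22}),
\]
where the finite measure $\Lambda$ integrates over $w_1,w_2,w_1',w_2'$ and the four $B_{jl}$, with weight
\[
\prod_{j,l=1}^2k(z_j,z_l',t_l'/t_j)\,\kappa(z_j,z_l',t_l'/t_j;\ud B_{jl}).
\]
Use as coordinates $t_1$ and the ratios of $t_2,t_1',t_2'$ to $t_1$. The weight does not involve $t_1$, and $\Delta$ is $t_1$ times a function of the other coordinates. By the Riemann--Lebesgue lemma in $t_1$, the trace tends to $\Lambda(\Delta=0)$. We suppose that this number is positive, and show that $\nu$ is not free.

\emph{Step 2: a functional equation.} Represent $B_{12}$ and $B_{21}$ as quantiles at independent uniform variables. By Fubini's theorem we can freeze these two variables, together with $w_2$, $w_2'$ and $B_{22}$, so that $\Delta=0$ still holds with positive measure. Then $B_{12}$ is a function of $w_1$, and $B_{21}$ is a function of $w_1'$. We obtain Borel functions $F$ and $G$ such that
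\[
tB=F(z,t)+G(z',tA)
\]
on a set of positive $\nu\otimes\ud t$ measure. Fix one of the pairs $(z,z')$ whose section has positive measure, and omit it from the notation. On that section $B$ is, almost surely, an atom of $\kappa(A;\cdot)$. Covering the atoms by quantiles, we find a Borel function $h$ and a set $\Sigma\subset(0,\infty)^2$ of positive Lebesgue measure such that
\begin{equation}\label{eq:func}
t\,h(A)=F(t)+G(tA),\qquad k(A)\,\kappa(A;\{h(A)\})>0,\qquad (t,A)\in\Sigma .
\end{equation}

\emph{Step 3: the hexagon.} Let $(\alpha,\alpha')$ be a density point of $\Sigma$ in logarithmic coordinates. Choose independently $\log A_1,\log A_2,\log A_3$ uniform on $\alpha'+[-\delta,\delta]$, and $\log t_0$ uniform on $\alpha-\alpha'+[-\delta,\delta]$. For $j\ne l$, the pair $(\log(t_0A_j),\log A_l)$ lies within $3\delta$ of $(\alpha,\alpha')$ and has density at most $(2\delta)^{-2}$. For small $\delta$, therefore, with positive probability all six points $(t_0A_j,A_l)$, $j\neq l$, belong to $\Sigma$.

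On this event, apply \eqref{eq:func} at $(t_0A_j,A_l)$ and at $(t_0A_l,A_j)$. The term $G(t_0A_jA_l)$ is the same in both equations, so that
\[
t_0\big(A_jh(A_l)-A_lh(A_j)\big)=F(t_0A_j)-F(t_0A_l).
\]
Summing over $(j,l)=(1,2),(2,3),(3,1)$ gives zero on the right. The vanishing of the left side says that the three points $(A_j,h(A_j))$ are collinear. Freeze $A_1\neq A_2$ by Fubini's theorem. We obtain numbers $x,y$ such that $h(A)=y-xA$ on a subset $\Sigma'\subseteq\Sigma$ of positive measure. In particular,
\begin{equation}\label{eq:line}
\int k(z,z',A)\,\kappa(z,z',A;\{y-xA\})\,\frac{\ud A}{A}>0 .
\end{equation}

\emph{Step 4: dependence on $(z,z')$.} On $\Sigma'$, with $t'=tA$, we have $F(z,t)-yt=-G(z',t')-xt'$. Hence $F(z,t)-yt$ is constant on a set of $t$ of positive measure, and $G(z',t')+xt'$ is constant on a set of $t'$ of positive measure. For $\mathbf t=(t_1,\dots,t_4)$ define
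\[
\phi_{\mathbf t}(z):=\frac{F(z,t_1)-F(z,t_2)}{t_1-t_2},\qquad \psi_{\mathbf t}(z'):=-\frac{G(z',t_3)-G(z',t_4)}{t_3-t_4}.
\]
Then $(\psi_{\mathbf t}(z'),\phi_{\mathbf t}(z))=(x,y)$ for a set of $\mathbf t$ of positive measure. This and \eqref{eq:line} hold for a set of $(z,z')$ of positive measure. Consequently
\[
\int\nu\big(B+A\psi_{\mathbf t}(z')=\phi_{\mathbf t}(z)\big)\,\ud\mathbf t>0,
\]
and $\nu$ is not free.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof-main}

\subsection{Fredholm theory for one step}\label{sub:fredholm}

Fix a step $\nu$ and an open interval $J\ni0$ such that $T_s$ is compact for all $s\in J$. For $\re\rho\in J$, define on $\Hb$
\[
M_\rho g(z,y):=\int A^{-\rho}g\big(z',(y-B)/A\big)\,\ud\nu_z .
\]
Choose a sequence of pinned sets $\{B+A\psi_j(z')=\phi_j(z)\}$ whose union has maximal measure. Let $\Omega_j$ be the $j$th set with the earlier ones removed, and let $\Omega_\infty$ be the complement of the union. The restriction of $\nu$ to $\Omega_\infty$ is free. Let $\eps_n(s)$ be the norm of the operator $T_s$ of the restriction of $\nu$ to $\bigcup_{n<j<\infty}\Omega_j$. By Lemma \ref{lem:dom}, $\eps_n(s)\to0$ locally uniformly in $s\in J$. Put
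\[
K_jv(z,\xi):=\int_{\Omega_j}v(z',\xi A)\,\ud\nu_z,\qquad K_{j,\rho}h(z):=\int_{\Omega_j}A^{-\rho}h(z')\,\ud\nu_z .
\]
For Borel $\phi$, let $\iota_\phi h(z,y):=h(z)\ind\{y=\phi(z)\}$. This maps $L^2(p)$ isometrically into $\Hb$, and its adjoint is $\iota_\phi^*g(z)=g(z,\phi(z))$.

\begin{lem}\label{lem:structure}
With $M^n_\rho:=\sum_{j\le n}\iota_{\phi_j}K_{j,\rho}\,\iota^*_{\psi_j}$, we have $\|M_\rho-M^n_\rho\|\le\eps_n(\re\rho)$. The operators $M_\rho$ are compact and analytic in $\rho$. Their norm tends to zero as $|\im\rho|\to\infty$, locally uniformly in $\re\rho\in J$.
\end{lem}

\begin{proof}
Let $\phi,\psi$ be Borel. The operator $\iota_\phi^*M_\rho\iota_\psi$ integrates $A^{-\rho}h(z')$ over the pinned set of $(\phi,\psi)$, which meets $\Omega_\infty$ in a null set. Within $\Omega_j$, this pinned set is given by
\[
A(\psi-\psi_j)(z')=(\phi-\phi_j)(z).
\]
Since $A$ has a density given $(z,z')$, up to a null set this holds exactly when both sides vanish. Hence $\iota_\phi^*M_\rho\iota_\psi=\sum_j\iota_\phi^*\iota_{\phi_j}K_{j,\rho}\iota_{\psi_j}^*\iota_\psi$. The norm estimate follows on bounding the $\ell^2$ norm in $y$ by the $\ell^1$ norm, and $|g(z',\psi_j(z'))|$ by $\|g(z',\cdot)\|_{\ell^2}$.

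For $s_1\le\re\rho\le s_2$, the kernel of $K_{j,\rho}$ is dominated by that of $T_{s_1}+T_{s_2}$. It is analytic in $\rho$, and tends to zero as $|\im\rho|\to\infty$ by the Riemann--Lebesgue lemma. Lemma \ref{lem:dom} gives the remaining claims.
\end{proof}

\begin{lem}\label{lem:apriori}
Let $s\in J$, and suppose that $1$ is not an eigenvalue of $M_\rho$ for any $\rho$ with $\re\rho=s$. Then there are $c_0>0$ and $N$ such that $\|v-Qv\|_s\ge c_0\|v\|_s$ for all $v\in\Lc_s$ that vanish for $\xi\le N$.
\end{lem}

\begin{proof}
Otherwise there are $v_N$, vanishing for $\xi\le N$, with $\|v_N\|_s=1$ and $\|v_N-Qv_N\|_s\to0$. Let $e_\phi$ denote multiplication by $e^{i\xi\phi(z)}$. The part of $Q$ coming from $\Omega_j$ is $e_{\phi_j}K_je_{-\psi_j}$. Set $g_{N,j}:=K_je_{-\psi_j}v_N$, write $\eps_n=\eps_n(s)$, and fix $n$. Proposition \ref{prop:inverse}, applied on $\Omega_\infty$, gives
\begin{equation}\label{eq:vN}
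v_N=\sum_{l\le n}e_{\phi_l}g_{N,l}+r_N,\qquad\limsup_{N\to\infty}\|r_N\|_s\le\eps_n .
\end{equation}

For given $j$ and $l$, let $\delta:=\phi_l-\psi_j$. The operator $K_j\ind_{\{\delta\ne0\}}e_\delta K_l$ is itself the operator $Q$ of a step. That step is obtained by performing $(z,z',A_1)$ in $\Omega_j$ and then $(z',z'',A_2)$ in $\Omega_l$, keeping the part where $\delta(z')\ne0$, and recording $(z,z'',A_1A_2,A_1\delta(z'))$. Its operator $T_s$ is dominated by the square of the original one, and so is compact. The step is free, because for $\delta(z')\neq0$ the equation
\[
A_1\big(\delta(z')+A_2\psi(z'')\big)=\phi(z)
\]
defines a null set of $(A_1,A_2)$. By Proposition \ref{prop:inverse}, $K_j\ind_{\{\delta\ne0\}}e_\delta\, g_{N,l}\to0$.

Put $G_N:=\sum_{l\le n}\iota_{\phi_l}g_{N,l}$, an element of $L^2(\xi^{2s}\ud\xi/\xi;\Hb)$. Inserting \eqref{eq:vN} into the definition of $g_{N,j}$, we obtain
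\begin{equation}\label{eq:gN}
g_{N,j}=K_j\iota^*_{\psi_j}G_N+K_je_{-\psi_j}r_N+o(1).
\end{equation}
Apply $\iota_{\phi_j}$ and sum over $j\le n$. Since the $\Omega_j$ are disjoint,
\[
\limsup_{N\to\infty}\Big\|G_N-\sum_{j\le n}\iota_{\phi_j}K_j\iota_{\psi_j}^*G_N\Big\|\le\|T_s\|\,\eps_n .
\]
The Mellin transform $G\mapsto\int G(\xi)\xi^\rho\,\ud\xi/\xi$, on the line $\re\rho=s$, turns the operator in the sum into multiplication by $M^n_\rho$. By Lemma \ref{lem:structure} and the Fredholm alternative,
\[
\Theta:=\sup_{\re\rho=s}\|(1-M_\rho)^{-1}\|<\infty .
\]
If $\eps_n\le1/(2\Theta)$, Plancherel's theorem yields $\limsup_N\|G_N\|\le2\Theta\|T_s\|\eps_n$. By \eqref{eq:gN}, $\limsup_N\|g_{N,j}\|_s$ is at most a constant times $\eps_n$, the constant being independent of $n$. As $g_{N,j}$ does not depend on $n$, it tends to zero for every $j$. Now \eqref{eq:vN} gives $1\le\eps_n$ for all $n$, which is absurd.
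\end{proof}

\begin{prop}\label{prop:core}
Let $u(z,\xi)$ be bounded, Borel and continuous in $\xi>0$, with $u(z,\cdot)=Qu(z,\cdot)$ for $p$-a.e.\ $z$. Define $\beta$ by \eqref{eq:beta}. If $\beta<\sup J$, then $1$ is an eigenvalue of $M_\rho$ for some $\rho$ with $\re\rho=\beta$.
\end{prop}

\begin{proof}
We first show that $u\in\Lc_s$, for a positive $s\in J$, implies $\beta\ge s$. Split $\nu$ into its restriction to $\{k\le L,\,|\log A|\le L\}$ and a remainder. By Lemma \ref{lem:dom}, we may choose $L$ so that the operators $T_0',T_s'$ of the remainder satisfy $\|T_0'+T_s'\|\le1/2$. For $b>0$ let $H_b(z):=\sup_\xi\min(\xi,b)^s|u(z,\xi)|$, a bounded function. In the equation $u=Qu$, use Cauchy--Schwarz on the first part, and the inequality $\min(\xi,b)^s\le(1+A^{-s})\min(\xi A,b)^s$ on the remainder. This gives
\[
H_b\le K\|u\|_s+(T_0'+T_s')H_b,
\]
with a constant $K$ independent of $b$. Hence $\|H_b\|_{L^2(p)}\le2K\|u\|_s$, and the claim follows as $b\to\infty$.

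Suppose now that the conclusion fails, and take $c_0,N$ from Lemma \ref{lem:apriori} with $s=\beta$. Write $u=u_0+v$, where $u_0:=u\ind_{\{\xi\le N\}}$. For small $\eps>0$ we have $u_0\in\Lc_{\beta+\eps}$ and $v\in\Lc_{\beta-\eps}$, and also $v-Qv=Qu_0-u_0$. Let $w_b(\xi):=\min(\xi^\eps,b\,\xi^{-\eps})$, so that $w_bv\in\Lc_\beta$. Since $|\log w_b(\xi)-\log w_b(\xi A)|\le\eps|\log A|$,
\[
|w_bQv-Q(w_bv)|(z,\xi)\le\int\big(e^{\eps|\log A|}-1\big)\,|w_bv|(z',\xi A)\,\ud\nu_z .
\]
By \eqref{eq:QT} and Lemma \ref{lem:dom}, the norm of the right side in $\Lc_\beta$ is at most $(c_0/2)\|w_bv\|_\beta$ once $\eps$ is small, for all $b$. Therefore
\[
\frac{c_0}2\|w_bv\|_\beta\le\|w_b(Qu_0-u_0)\|_\beta\le\big(1+\|T_{\beta+\eps}\|\big)\|u_0\|_{\beta+\eps}.
\]
Letting $b\to\infty$ gives $u\in\Lc_{\beta+\eps}$. By the first part, $\beta\ge\beta+\eps$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

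Let $J\ni0$ be any open interval with compact closure in $I$, and let $\nu$ be the law of $(Z_0,Z_\tau,D_\tau,C_\tau)$. It is a step by (A3), and $u=Qu$ by (A1).

In continuous time, choose $\lambda$ larger than the exponential growth rates of the semigroups $T_{s,t}$, $s\in\bar J$. Then $T_s=\int_0^\infty\lambda e^{-\lambda t}T_{s,t}\,\ud t$ is compact, since by dominated convergence it sends weakly null sequences to null sequences. Likewise, $M_\rho=\int_0^\infty\lambda e^{-\lambda t}M_{\rho,t}\,\ud t$ in the weak sense. If $M_\rho g=g$ and $g'\in\Hb$, the function $\chi(t):=\langle M_{\rho,t}g,g'\rangle$ satisfies $\chi(t)=\lambda e^{\lambda t}\int_t^\infty e^{-\lambda v}\chi(v)\,\ud v$, and so is constant. Thus, in both discrete and continuous time, $\rho$ is a resonance if and only if $1$ is an eigenvalue of $M_\rho$, and the eigenvectors are the resonant states.

Part i) now follows from Lemma \ref{lem:structure} and the analytic Fredholm theorem: an analytic family $1-M_\rho$, with $M_\rho$ compact, that is invertible at one point is invertible outside a discrete set. Part iii) follows from Proposition \ref{prop:core}.

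For part ii), and for later use, take a Borel set $\Gamma\subseteq E\times\R$ and let $r_\Gamma(s)$ be the spectral radius of $\ind_\Gamma M_s\ind_\Gamma$. Write $r(s)$ when $\Gamma=E\times\R$. H\"older's inequality, applied to the iterates, shows that $r_\Gamma$ is log-convex, hence continuous, on $J$. We use the Krein--Rutman theorem: a positive compact operator on a Banach lattice, with spectral radius $r>0$, has a non-negative eigenvector for $r$. Note also that a resonance $\rho$ has $r(\re\rho)\ge1$, because $|g|\le M_{\re\rho}|g|$.

We claim that $r(0)<1$. For $g\in\Hb$ define
\begin{equation}\label{eq:delta}
\delta_t(g):=\E\sum_y\big|g(Z_t,Y_t^y)-g(Z_0,y)\big|^2=2\|g\|^2-2\re\langle M_{0,t}g,g\rangle,
\end{equation}
the equality being due to stationarity. Clearly $r(0)\le\|T_0\|\le1$. If $r(0)=1$, then $0$ is a resonance with a state $g\ge0$, and $\delta_t(g)=0$ for all $t$. Hence $\max_yg(Z_t,y)$ does not depend on $t$, and by ergodicity it is a positive constant. Let $\phi(z)$ be the largest of the finitely many maximizers of $g(z,\cdot)$. Since $Y_t^y$ is increasing in $y$, we get $Y_t^{\phi(Z_0)}=\phi(Z_t)$, that is, $\phi(Z_0)=C_t+D_t\phi(Z_t)$. Letting $t\to\infty$ gives $X_0=\phi(Z_0)$, contrary to (A2).

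By continuity, $r<1$ near zero, so $s_*>0$. The first positive $s\in J$ with $r(s)\ge1$, if there is one, has $r(s)=1$. It is a resonance with a non-negative state, and it equals $s_*$. As $J$ was arbitrary, ii) follows. \qed

\medskip
We record a consequence of the last argument:
\begin{equation}\label{eq:sub}
\text{if } 0\le s\in I \text{ and } 0\le g\le M_{s,t}g \text{ for all } t, \text{ with } g\ne0, \text{ then } s_*\le s.
\end{equation}

\subsection{Proof of Theorem \ref{thm:sharp}}

For positive $s\in J$, let $h_s(z,y):=\E^z[|X_0-y|^{-s}]\in(0,\infty]$. By \eqref{eq:reserve}, $h_s=M_sh_s$ pointwise. We first show:
\begin{equation}\label{eq:super}
\text{if } h_s(z,y)<\infty \text{ for a.e. } z \text{ and all } y \text{ with } (z,y)\in\Gamma, \text{ then } r_\Gamma(s)\le1 .
\end{equation}
Put $M:=\ind_\Gamma M_s\ind_\Gamma$. The functions $g$ bounded by a multiple of $h_s$ are dense in $\ind_\Gamma\Hb$, and so are the functions $g'$ with $\int\sum_y|g'|h_s\,\ud p<\infty$. For such $g$ and $g'$ the sequence $\langle M^ng,g'\rangle$ is bounded, so $\langle(\omega-M)^{-1}g,g'\rangle$ extends analytically to $|\omega|>1$. The Riesz projection of any eigenvalue outside the closed unit disc therefore vanishes. Since $M$ is compact, \eqref{eq:super} follows.

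Next, let $0<s<s'<\beta$. We claim that, for a.e.\ $z$, $h_s(z,y)$ is finite in two cases: for every $y$ if $s'<1$, and for every $y$ such that $X_0-y$ has constant sign under $\prob^z$. For $\chi\in C_c^\infty(\R)$, Fourier inversion gives
\[
\Big|\E^z\Big[\chi\Big(\frac{X_0-y}{\eps}\Big)\Big]\Big|\le\eps^{s'}\,\sup_{\xi>0}\xi^{s'}|u(z,\xi)|\int|\hat\chi(\xi)|\,|\xi|^{-s'}\ud\xi .
\]
In the first case take any $\chi\ge\ind_{[-1,1]}$. In the second, if $X_0\ge y$, take $\chi\ge\ind_{[0,1]}$ on $\R_+$, and adjust it on the negative half-line so that its moments of order at most $s'$ vanish; the case $X_0\le y$ is symmetric. The integral is then finite, so $\prob^z[|X_0-y|\le\eps]=O(\eps^{s'})$, which proves the claim.

Finally, since $r_\Gamma(0)\le r(0)<1$, log-convexity shows that $r_\Gamma(s_0)\ge1$ with $s_0\ge0$ forces $r_\Gamma(s)>1$ for all $s>s_0$ in $J$. For i), take $\Gamma=E\times\R$ and $s_0=s_*$. If $\beta>s_*$, or if almost all conditional laws had bounded densities, then $h_s$ would be finite for some $s$ slightly above $s_*$, contradicting \eqref{eq:super}. For ii), take $\Gamma=\{g>0\}$, let $s_0$ be the given exponent, and argue in the same way. \qed

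\section{Proof of Theorem \ref{thm:diff}}\label{sec:proof-diff}

The first lemma holds under Assumption \ref{ass} whenever $\T=\R_+$. We use the fact that $\psi(Z_t)\to\psi(Z_0)$ in probability as $t\to0$, for every Borel $\psi$. This follows from stationarity and right-continuity, by approximating $\psi$ with continuous functions.

\begin{lem}\label{lem:stick}
If $g$ is a resonant state and $\phi$ is Borel, then
\[
\lim_{t\to0}\prob\big[g(Z_0,\phi(Z_0))\ne0,\ Y_t^{\phi(Z_0)}\ne\phi(Z_t)\big]=0 .
\]
\end{lem}

\begin{proof}
Let $\rho$ be the resonance, and $G(z):=\|g(z,\cdot)\|_{\ell^2}$. By \eqref{eq:delta} and $M_{\rho,t}g=g$,
\[
\delta_t(g)\le2\,\E\big[|D_t^{-\rho}-1|\,G(Z_0)G(Z_t)\big].
\]
The part of this expectation on $\{|\log D_t|\le L\}$ tends to zero with $t$, since $G(Z_0)G(Z_t)$ is uniformly integrable. The rest is $O(e^{-\eps L})$ uniformly in $t\le1$, by (A4) at the exponents $\pm\eps$ and $\re\rho\pm\eps$. Hence $\delta_t(g)\to0$.

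Let $\chi_n(z,y):=\max(1-n|y-\phi(z)|,0)$. Along each graph, $\chi_n(Z_t,Y_t^y)\to\chi_n(Z_0,y)$ in probability, so $\delta_t(\chi_ng)\to0$ as well. Moreover $\delta_t(\cdot)^{1/2}$ is a seminorm bounded by $2\|\cdot\|$, and $\chi_ng\to\iota_\phi\iota_\phi^*g$ in $\Hb$. Therefore $\delta_t(\iota_\phi\iota_\phi^*g)\to0$. This quantity dominates $\E[|g(Z_0,\phi(Z_0))|^2;\,Y_t^{\phi(Z_0)}\ne\phi(Z_t)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
\emph{Step 1: the assumptions.} Condition (A1) is clear. In coordinates $(z,r)$, the generator $\mathcal G$ of $(Z,-\log D)$ is one half of the sum of the squares of the vector fields
\[
\sigma_j\cdot\nabla+(\theta\cdot\sigma_j)\,\partial_r\qquad\text{and}\qquad\eta_j\,\partial_r,
\]
plus the field $\tilde m\cdot\nabla+(\theta\cdot\tilde m+\tilde a)\,\partial_r$. Here $\sigma_j$ are the columns of $\sigma$, and $\tilde m$ is the Stratonovich drift of $Z$. These fields span $\R^{d+1}$ wherever $\tilde a\ne0$. By H\"ormander's theorem \cite{Hor}, $\lambda-\mathcal G^*$ is hypoelliptic there. The law of $(Z_\tau,-\log D_\tau)$ under $\prob^z$ is annihilated by this operator away from $(z,0)$, so it has a density on $\{\tilde a\ne0\}$ away from that point. It does not charge the remaining set, because $Z_\tau$ has a density. This proves (A3).

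\emph{Step 2: resonant states are carried by the graph of $\varphi$.} Let $g$ be a resonant state, $\phi$ a Borel function, and $E_0:=\{z\mid g(z,\phi(z))\neq0\}$. We show that $b:=\tilde a\phi-f$ vanishes a.e.\ on $E_0$. The process $\widetilde Y:=e^{-S}Y^{\phi(Z_0)}$ is absolutely continuous, with
\begin{equation}\label{eq:ode}
\frac{\ud\widetilde Y_t}{\ud t}=\tilde a(Z_t)\widetilde Y_t-e^{-S_t}f(Z_t).
\end{equation}
Since $f\in L^1(p)$ and $Z$ is stationary, $(\widetilde Y_t-\widetilde Y_0)/t\to b(Z_0)$ in probability. By Lemma \ref{lem:stick},
\begin{equation}\label{eq:J}
J_t:=\frac{e^{-S_t/2}\phi(Z_t)-e^{S_t/2}\phi(Z_0)}{t}\longrightarrow b(Z_0)\quad\text{in probability on }\{Z_0\in E_0\}.
\end{equation}

Now reverse the path on $[0,t]$, replacing $(Z,W^\perp)$ by $(Z_{t-\cdot},W^\perp_{t-\cdot}-W^\perp_t)$. The variable $S_t$ is the almost sure limit of a sequence of trapezoidal Riemann sums, so it changes sign. Hence $J_t$ changes sign too. By \cite{HP} and \cite[Proposition 7.1]{KR}, the reversed factor is a non-explosive diffusion with initial law $p$, the same covariance $c$, and a locally bounded drift. Girsanov's theorem, localized to compact subsets of $E$, shows that the laws of the forward and reversed paths on $[0,t]$ have total variation distance tending to zero as $t\to0$.

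Thus \eqref{eq:J} also holds for the reversed path. That is, for each $\eps>0$,
\[
\prob\big[Z_t\in E_0,\ |J_t+b(Z_t)|>\eps\big]\to0 .
\]
Since $(\ind_{E_0},b)(Z_t)\to(\ind_{E_0},b)(Z_0)$ in probability, comparison with \eqref{eq:J} gives $b=-b$ a.e.\ on $E_0$. We conclude that $g=\iota_\varphi h$ for some $h\in L^2(p)$.

\emph{Step 3: the Dirichlet problem.} Write $Y:=Y^{\varphi(Z_0)}$. The right side of \eqref{eq:ode} is now $\tilde a(Z_t)(\widetilde Y_t-e^{-S_t}\varphi(Z_t))$. Either of the conditions ``$t\le\zeta$'' and ``$Y_v=\varphi(Z_v)$ for a.e.\ $v\le t$'' thus forces $\widetilde Y$ to be constant on $[0,t]$, and the two conditions are equivalent. For $t>0$ they imply $Y_t=\varphi(Z_t)$ almost surely, because $Y$ is continuous and $\varphi(Z)$ is continuous in probability.

Let $g=\iota_\varphi h$ be a resonant state, and $0<t_1<\dots<t_n<t$. In the identity $g=M_{\rho,t_1}M_{\rho,t_2-t_1}\cdots M_{\rho,t-t_n}g$, every intermediate function equals $g$, and so is carried by the graph of $\varphi$. Therefore
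\begin{equation}\label{eq:insert}
h(z)=\E^z\big[D_t^{-\rho}h(Z_t);\ Y_v=\varphi(Z_v)\text{ for }v\in\{t_1,\dots,t_n,t\}\big].
\end{equation}
Take the $t_j$ to be the first $n$ points of an independent iid uniform sequence in $[0,t]$, and let $n\to\infty$. This gives \eqref{eq:dirichlet}, so every resonance is a Dirichlet eigenvalue.

Conversely, let $h$ solve \eqref{eq:dirichlet} with $s=\re\rho\ge0$. Then $\iota_\varphi|h|\le M_{s,t}\,\iota_\varphi|h|$, and $s_*\le s$ by \eqref{eq:sub}. Together with Theorem \ref{thm:main}, this completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:levy} and \ref{thm:matrix}}\label{sec:proof-rest}

\begin{proof}[Proof of Theorem \ref{thm:levy}]
If there were two values of $y_*$, then $U$, and hence $R$, would be compound Poisson, contrary to (A3). Note the identity
\begin{equation}\label{eq:hold}
D_t(y-Y^y_t)=\int_0^tD_{v-}\,\ud(F_v-yU_v).
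\end{equation}
Let $g\in\ell^2(\R)$ be a resonant state, with $g(y)\ne0$. The process $D^{-\rho}g(Y^y)$ is a martingale. By backward martingale convergence and Blumenthal's law, it tends almost surely to $g(y)$ as $t\downarrow0$ through the rationals. At the same time $Y_t^y\to y$, while $g(x)\to0$ as $x\to y$ with $x\ne y$. Thus $Y^y$ stays at $y$ for a positive time. By \eqref{eq:hold}, $F-yU$ is compound Poisson.

So resonances exist only if $y_*$ does, and then $g$ is a multiple of $\ind_{\{y_*\}}$. Inserting rational times as in \eqref{eq:insert}, and using \eqref{eq:hold}, we get \eqref{eq:levy}. Conversely, if $s>0$ solves \eqref{eq:levy}, then $\ind_{\{y_*\}}\le M_{s,t}\ind_{\{y_*\}}$, and $s_*\le s$ by \eqref{eq:sub}. There is at most one positive root, since the left side of \eqref{eq:levy} is convex in real $\rho$ and, for $t>0$, is less than one at $\rho=0$. Theorem \ref{thm:main} gives the result.
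\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
The direction of the frequency serves as the factor. Let $p$ be the uniform law on the unit sphere $E$ of $\R^d$, let $z\sim p$ be independent of $(A_1,B_1)$, and let $\nu$ be the law of
\[
\big(z,\ A_1^\top z/|A_1^\top z|,\ |A_1^\top z|,\ z\cdot B_1\big).
\]
This is a step, and $u(z,\xi):=\E[e^{i\xi z\cdot X_0}]$ satisfies $u=Qu$. Each $T_s$ is an average of weighted composition operators, whose norms are bounded by a polynomial in $\|A_1\|$ and $\|A_1^{-1}\|$. Restricting the average to the event where these two norms and the density of $A_1$ are at most $L$ gives a bounded kernel. Letting $L\to\infty$ shows that $T_s$ is compact for every $s$.

We claim that every pinned set lies, up to a null set, in a countable union of events $\{A_1x+B_1=y\}$. For $d=1$ this is immediate, as $E$ has two points. Let $d\ge2$, and let $\Phi,\Psi$ be the positively homogeneous extensions of degree one of $\phi,\psi$. The pinned set corresponds to the set of pairs (frequency $\xi\in\R^d$, outcome $\omega$) with
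\begin{equation}\label{eq:pinned-d}
\xi\cdot B_1+\Psi(A_1^\top\xi)=\Phi(\xi).
\end{equation}
Only countably many affine functions agree with $\Psi$ on a set of positive measure. Let $\mathcal N$ be the set where $\Psi$ agrees with none of them. Suppose that \eqref{eq:pinned-d} and $A_1^\top\xi\in\mathcal N$ hold together with positive measure. Then they hold for a set of $(\omega,\xi_0,\dots,\xi_d)$ of positive measure, simultaneously for all $\xi_j$. Write $\xi_0=\sum_{j\ge1}t_j\xi_j$ and $\eta_j=A_1^\top\xi_j$. Eliminating $B_1$ gives
\[
\Psi\Big(\sum_{j\ge1}t_j\eta_j\Big)-\sum_{j\ge1}t_j\Psi(\eta_j)=\Phi\Big(\sum_{j\ge1}t_j\xi_j\Big)-\sum_{j\ge1}t_j\Phi(\xi_j),\qquad\eta_1\in\mathcal N .
\]
Because $A_1$ has a density, this holds on a set of $(t_j,\xi_j,\eta_j)_{1\le j\le d}$ of positive Lebesgue measure. Freeze all variables but $\eta_1$ and $\eta_2$, with $t_1t_2\ne0$. By Lemma \ref{lem:pexider}, $\Psi$ is affine on a subset of $\mathcal N$ of positive measure, which is impossible.

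Hence, almost everywhere on the set \eqref{eq:pinned-d}, $\Psi$ agrees at $A_1^\top\xi$ with one of countably many affine functions. If $x$ is its slope, then $\Phi$ agrees on a set of positive measure with an affine function of slope $A_1x+B_1$. There are only countably many such slopes, and the claim follows.

In Subsection \ref{sub:fredholm} we may therefore take $\phi_j(z)=z\cdot y_j$ and $\psi_j(z)=z\cdot x_j$, with $x_j\to y_j$; if there is no such pair, $M_\rho=0$. Then $\iota^*_{\psi_j}\iota_{\phi_l}=0$ unless $x_j=y_l$. In the absence of cycles, each $M_\rho^n$ is nilpotent. A non-zero eigenvalue of a compact operator persists, approximately, under small perturbations in norm. So Lemma \ref{lem:structure} shows that $M_\rho$ has no such eigenvalue, and Proposition \ref{prop:core} gives $\beta=\infty$. Integrating in polar coordinates, the law of $X_0$ belongs to every Sobolev space $H^n(\R^d)$.
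\end{proof}

\appendix

\section{Two Auxiliary Lemmas}

The first lemma is an elementary case of the domination principle of \cite{DF}.

\begin{lem}\label{lem:dom}
Let $T$ be a compact operator on $L^2(p)$ with a non-negative kernel $t$.
\begin{enumerate}[i)]
\item If $|t_n|\le t$ and $t_n\to0$ a.e., then the operators with kernels $t_n$ tend to zero in norm.
\item Every kernel $t'$ with $|t'|\le t$ defines a compact operator.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T^{(n)}$ have kernel $|t_n|$, and let $h\ge0$ have norm one. Then
\[
T^{(n)}h\le L\,T^{(n)}1+T(h\ind_{\{h>L\}}).
\]
For fixed $L$, the first term tends to zero in $L^2(p)$ by dominated convergence. The functions $h\ind_{\{h>L\}}$ are supported on sets of measure at most $L^{-2}$, so they tend weakly to zero as $L\to\infty$, uniformly in $h$. By compactness, the second term is uniformly small for large $L$. This proves i). For ii), the kernel $t'\ind_{\{t\le L\}}$ is Hilbert--Schmidt, and i) applies to the remainder.
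\end{proof}

The second is a standard local form of Pexider's equation.

\begin{lem}\label{lem:pexider}
Let $F_1,F_2,F_3$ be Borel functions on $\R^d$. Suppose that $F_1(v)+F_2(v')=F_3(v+v')$ on a Borel set $\Sigma\subseteq\mathcal N\times\R^d$ of positive measure. Then $F_1$ agrees with an affine function on a subset of $\mathcal N$ of positive measure.
\end{lem}

\begin{proof}
Choose cubes $V,V'$ such that $\Sigma$ fills more than $99\%$ of $V\times V'$. By continuity of translations in $L^1$, for all small $w$ the pairs $(v,v')$ with both $(v+w,v')$ and $(v,v'+w)$ in $\Sigma$ also fill more than $99\%$ of $V\times V'$. For these pairs,
\[
F_1(v+w)-F_1(v)=F_2(v'+w)-F_2(v').
\]
Fixing a suitable $v'$, we find a number $\ell(w)$ such that $F_1(v+w)-F_1(v)=\ell(w)$ and $v+w\in\mathcal N$ for more than $99\%$ of $v\in V$. The function $\ell$ is measurable, being a median. Intersecting three such sets of $v$ shows that $\ell(w+w')=\ell(w)+\ell(w')$ for small $w,w'$. Hence $\ell$ is linear near zero. By Fubini's theorem, there is a $v$ such that $v+w\in\mathcal N$ and $F_1(v+w)=F_1(v)+\ell(w)$ for a set of $w$ of positive measure.
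\end{proof}

\end{document}
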